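# An elementary proof of the Mikhalkin–Shustin correspondence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of $n$-nodal curves with a given Newton polygon through general points equals the weighted number of nodal tropical curves. The proof covers every polygon and every genus, and includes reducible curves. We cut a complex curve along level sets of $|x|$. The pieces are exactly standard branched covers, and gluing them back is a small perturbation of a triangular system of monomial equations. Only classical complex analysis and linear algebra are needed.

## 1. Introduction

### The theorem

Let $\Delta\subset\mathbb R^2$ be a convex lattice polygon with nonempty interior. Fix $n\ge0$ and put
$$r=|\Delta\cap\mathbb Z^2|-1-n,\qquad b=|\partial\Delta\cap\mathbb Z^2|.$$
We assume $r\geq 1$. The Severi variety $\Sigma$ consists of the reduced curves on the toric surface $\operatorname{Tor}(\Delta)$ that have Newton polygon $\Delta$ and exactly $n$ nodes as their only singularities. Its degree is the number of such curves through $r$ general points. By the Lefschetz principle this number is the same over all algebraically closed fields of characteristic zero, so we work over $\mathbb C$.

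A (non-Archimedean) *amoeba* is the corner locus $A\subset\mathbb R^2$ of a tropical polynomial with Newton polygon $\Delta$. It is dual to a subdivision of $\Delta$. Following Shustin [Sh]:

- The *rank* of $A$ is the dimension of the family of amoebas with the same subdivision.
- $A$ is *nodal* if the subdivision consists of triangles and parallelograms, and every lattice point of $\partial\Delta$ is a vertex of it.
- The *weight* $W(A)$ is the product of the doubled areas of the triangles.

Put $T=(\mathbb C^*)^2$ and $\operatorname{Log}(x,y)=(\log|x|,\log|y|)$.

**Theorem** (Mikhalkin [M]; Shustin [Sh, Theorem 3]). *For generic $\xi_1,\dots,\xi_r\in\mathbb R^2$,*
$$\deg\Sigma=\sum_A W(A),$$
*where $A$ runs over the nodal amoebas of rank $r$ through $\xi_1,\dots,\xi_r$.*

We prove a more precise statement.

**(★)** *If $L$ is large and $p_1,\dots,p_r\in T$ are any points with $\operatorname{Log}p_i=L\xi_i$, then exactly $\sum_AW(A)$ curves of $\Sigma$ pass through $p_1,\dots,p_r$.*

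These configurations are Zariski dense in $T^r$, so (★) implies the theorem. The cuspidal variant and the general patchworking theorem of [Sh] are separate results, which we neither use nor reprove.

### Earlier proofs

Mikhalkin [M] degenerates the complex structure and studies complex tropical curves. Shustin [Sh] degenerates the surface, refines the degeneration along multiple edges, and applies a patchworking theorem for singular curves. Nishinou and Siebert [NS] treat genus zero by logarithmic deformation theory, and Nishinou [N] extends that method to higher genus. Tyomkin [T1] treats all genera by stable reduction and deformation theory on toric stacks. Lang [L] reproves Mikhalkin's approximation theorem using degenerating differentials and Fenchel–Nielsen coordinates. The recent higher-dimensional genus-one theorem of Cela and Koyama [CK] again uses logarithmic deformation theory.

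The simplest earlier argument that I know is Tyomkin's [T2]. It writes the incidence conditions as a deformation of a homomorphism of tori. It applies only to rational curves, and its author names the lack of good coordinates as the main obstacle in higher genus.

### What is new

The contribution is the proof. The projection to the $x$-axis supplies suitable coordinates in every genus, and this removes three substantial steps.

1. **No degeneration or stable reduction.** The tropical curve is the graph of level components of $|x|$ on the complex curve itself (§4).
2. **No moduli spaces, deformation theory or patchworking.** The function $x$ glues exactly. The function $y$ is corrected by one linear equation, solved by a geometric series (§5).
3. **No refinement along multiple edges in the count.** The number $W(A)$ appears directly as the degree of a monomial map (Lemma 2).

We also prove the required tropical general position statements (§3) and the nodality of the curves (§6), rather than quoting them.

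Several ingredients are borrowed. The forest in Lemma 1 is from [M], and Lemma 2 is a form of the determinant formula of Gathmann and Markwig [GM]. Cutting a surface into cylinders along level sets appears in [GW], and the resulting graphs are those of tropical Hurwitz theory [CJM]. Bounded approximation of amoebas by parametrized tropical curves is studied in genus zero in [MR]. Lemma 5 is a simple case of the jump-problem method of [GKN, HN]. The perturbed monomial system follows [T2], and the three kinds of nodes in §6 are those found in [M, Sh]. No result of these papers is assumed.

## 2. Conventions

For $z\in\mathbb C^*$ and $u=(a,a')\in\mathbb Z^2$, write $z^u=(z^a,z^{a'})\in T$. The *weight* of $u$ is $\gcd(a,a')$, and $u\wedge u'=\det(u,u')$. The symbol $O(1)$ denotes a bound independent of $L$, of the $p_i$ and of the curve.

**Coordinates.** After an automorphism of $\mathbb Z^2$, we may assume that *the lattice points of $\Delta$ have distinct second coordinates.* Then each power of $y$ occurs in at most one monomial of a polynomial with Newton polygon $\Delta$. Also, no edge of an amoeba is vertical.

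**Genericity.** We call $\xi=(\xi_1,\dots,\xi_r)$ generic if its $2r$ coordinates satisfy no nontrivial linear relation with integer coefficients below a bound depending only on $\Delta$. This excludes finitely many hyperplanes. All graphs below have size and edge vectors bounded in terms of $\Delta$, so one bound covers all the relations we use.

**Standard facts.** Let $\bar C$ be the normalization of a reduced curve with Newton polygon $\Delta$ and total delta invariant $\delta$. Its *punctures* are the points that do not map to $T$.

**(F1)** The arithmetic genus of the curve is the number of interior lattice points of $\Delta$. Equivalently, the topological Euler characteristic satisfies $\chi(\bar C)/2=b-r+\delta-n$.

**(F2)** The vectors $-(\operatorname{ord}x,\operatorname{ord}y)$ at the punctures are outer normals to the sides of $\Delta$. For each side, their weights add up to its lattice length. We say that such a collection of vectors has *degree $\Delta$*. It has at most $b$ members, and exactly $b$ if and only if all weights are $1$.

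**(F3)** Amoebas are exactly the balanced weighted graphs in $\mathbb R^2$ with rational slopes whose ends have degree $\Delta$. Each edge is orthogonal to its dual edge, and its weight is the lattice length of the dual edge.

## 3. Tropical curves through generic points

A *type* is a finite graph $\Gamma$, possibly disconnected, without isolated vertices and with $r$ distinct *marked* vertices $1,\dots,r$. Its edges are bounded edges, rays, or whole lines (which have two ends). Each oriented edge $h$ carries a nonzero vector $u_h\in\mathbb Z^2$, subject to three conditions:

- The reversed edge $h'$ has $u_{h'}=-u_h$.
- The vectors leaving each vertex sum to zero.
- The outward vectors of the ends have degree $\Delta$.

We write $\chi(\Gamma)$ for the number of components minus the number of independent cycles. Throughout, $h$ denotes an orientation of the edge $e$ that leaves $v$. If $e$ is bounded, its other endpoint is $v'$.

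A *placement* consists of points $X_v\in\mathbb R^2$ and real numbers $\ell_e$ with
$$X_{v'}-X_v=\ell_eu_h\qquad\text{for every bounded edge }e.\tag{1}$$
It passes *through $\xi$* if $X_i=\xi_i$ at the marked vertices. A *tropical curve* is a type with a placement in which all $\ell_e>0$.

**Lemma 1.** *Let $\Gamma$ be a tropical curve through $\xi$ with $\chi(\Gamma)\ge b-r$. Then $\chi(\Gamma)=b-r$, there are $b$ ends, and the marked vertices are bivalent. Each component of the complement $\Gamma^\circ$ of the marked vertices is a tree with exactly one end.*

*Orient each of these trees towards its end. Then the edges entering any unmarked vertex have linearly independent vectors. In particular its valence is at most $3$.*

*Proof.* We start with an observation. Let $c$ be a nonzero integer function on the edges, vanishing on the unbounded ones, with values bounded in terms of $\Delta$. Put $S_v=\sum_{h\text{ leaving }v}c(e)u_h$, and suppose that $S_v=0$ at all unmarked vertices. By (1), $\sum_vS_v\wedge X_v=0$. Hence $\sum_iS_i\wedge\xi_i=0$, and genericity gives $S_i=0$ at the marked vertices too.

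Choose a linear function $\lambda$ that vanishes on no $u_h$. Among the endpoints of edges with $c\ne0$, take one maximizing $\lambda(X_v)$ and one minimizing it. At each of these two distinct vertices, $S_v=0$ forces $c$ to take both signs.

If a component of $\Gamma^\circ$ had no end, its indicator function would contradict this observation. So every component has an end. Removing a vertex of valence $k\ge2$ raises $\chi$ by $k-1$. Therefore
$$b\le\chi(\Gamma)+r\le\chi(\Gamma^\circ)\le\#\{\text{components of }\Gamma^\circ\}\le\#\{\text{ends}\}\le b.$$
Equality holds throughout, which proves the first part.

Now suppose that $\sum c_ju_j=0$ is a nontrivial relation among the edges entering an unmarked vertex $v$. We may take the $c_j$ to be bounded integers. Let $c$ equal $c_j$ on the $j$-th entering edge and on everything upstream of it, and $0$ elsewhere. The observation applies. At a marked vertex, $S_i=0$ says that $c$ has the same value on both edges. So $c$ can take both signs only at $v$, a contradiction. ∎

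Call a curve as in Lemma 1 *simple* if all its unmarked vertices are trivalent. At such a vertex put $m_v=|u\wedge u'|>0$, where $u,u'$ are the two entering vectors. Let $V$ be the set of trivalent vertices, and $E$ the set of bounded edges oriented as in Lemma 1.

**Lemma 2.** *For a simple curve, the homomorphism*
$$M:T^V\times(\mathbb C^*)^E\to T^E,\qquad M(t,q)=\bigl(t_{v'}\,t_v^{-1}\,q_e^{u_h}\bigr)_{e\in E},$$
*in which $t_v$ is read as $1$ at marked vertices, has exactly $\prod_{v\in V}m_v$ points in every fibre.*

*Proof.* Every bounded edge enters exactly one trivalent vertex. Solve the equations one vertex at a time, going downstream. At $v$ they read $t_vq_1^{u}=c_1$ and $t_vq_2^{u'}=c_2$, with $c_1,c_2$ already known. Eliminating $t_v$ leaves $q_1^uq_2^{-u'}=c_1/c_2$, which has $|u\wedge u'|$ solutions. ∎

So the exponent matrix $B$ of $M$ is square and invertible. It is also the matrix of (1) in the unknowns $(X_v)_{v\in V}$ and $(-\ell_e)_{e\in E}$. Hence any positions of the marked vertices extend to a unique placement, which depends linearly on them. By genericity, *an incidence that holds for the placement through $\xi$ holds for all placements of that type.*

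A *long edge* is an edge of the graph obtained by forgetting the marked vertices.

**Lemma 3.** *A simple curve maps injectively to $\mathbb R^2$, except for transversal crossings of exactly two edges at interior points. The midpoint of a bounded long edge is neither a crossing nor a marked vertex.*

*Taking images is a bijection from simple curves to nodal amoebas $A$ of rank $r$ through $\xi$, and $W(A)=\prod m_v$.*

*Proof.* In a placement, each long edge lies on a line $u_h\wedge X=\mu_h$. The three lines at a trivalent vertex are concurrent if and only if $\sum\mu_h=0$ there. So a placement amounts to a real flow $\mu$ on $\Gamma$, unconstrained at infinity, together with a position for each marked vertex on its line.

Let $s$ be a point of a closed edge $e$, and let $\lambda$ be a linear function that is nonconstant on $e$. By balancing, $e$ extends to a path from end to end along which $\lambda$ strictly increases. This path contains no point $s'\ne s$ with $\lambda(s')=\lambda(s)$. Adding a unit flow along the path moves the line of $e$, while all lines and vertices off the path stay fixed. Since incidences must persist, the image of $s$ cannot be any of the following:

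- the image of a vertex other than $s$;
- a transversal crossing of two other edges;
- the midpoint of a long edge transversal to $e$ (take $\lambda$ constant on that long edge, so that both its endpoints stay fixed).

The first case also excludes overlapping edges, since they would have to leave a common vertex in the same direction. A marked vertex is not a midpoint, because it can slide along its line. This proves the first part.

By (F3), the image is a nodal amoeba. Its trivalent vertices are dual to triangles of area $m_v/2$, and its crossings to parallelograms.

Conversely, let $A$ be a nodal amoeba. Separating the two branches at each four-valent vertex gives a trivalent graph $\Gamma$ with $b$ ends. The rank of $A$ is the dimension of the space of flows on $\Gamma$. This is $b-\chi(\Gamma)$, because every component has an end. So $A$ has rank $r$ exactly when $\chi(\Gamma)=b-r$. If it does, and $A$ passes through $\xi$, marking a preimage of each $\xi_i$ gives a simple curve. By the first part these preimages are unique. ∎

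In particular, the type of a simple curve determines the curve and has no nontrivial automorphisms.

## 4. Cutting a complex curve

Let $C$ be a compact Riemann surface $\bar C$, possibly disconnected, minus finitely many punctures. Let finitely many points of $C$ be marked. Let $\Phi=(x,y):C\to T$ be holomorphic and meromorphic at the punctures, with $x:C\to\mathbb C^*$ proper.

Call a point *special* if it is marked or is a critical point of $x$. Let the sets $Z_v$ be those connected components of level sets of $|x|$ that contain a special point. Each component of $C\setminus\bigcup Z_v$ is swept out by level circles. It is an unramified cover of an annulus in the $x$-plane, so it is an annulus, possibly of infinite length.

Take the $Z_v$ as vertices and these annuli as edges. The result is the *Reeb graph* $\Gamma$ of $|x|$. It has no loops, because $|x|$ is monotone along edges.

An edge $h$ leaving $v$ has a coordinate $\zeta_h$, unique up to rotation, that identifies it with $e^{-d_e}<|\zeta_h|<1$, with $Z_v$ on the outer side. For a ray, $d_e=\infty$. In this coordinate $x$ is exactly a constant times a nonzero power of $\zeta_h$. So
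$$\Phi=\text{const}\cdot\zeta_h^{-u_h}\cdot(1,e^{G})\tag{2}$$
with $G$ holomorphic, where $-u_h\in\mathbb Z^2$ records the winding numbers of $x$ and $y$. By Stokes' theorem, the vectors leaving $v$ sum to zero.

Let $U_v$ be the union of $Z_v$ and the adjacent annuli. Fill in each of these annuli to the disc $|\zeta_h|<1$. This gives a compact connected Riemann surface $P_v$ on which $x$ is meromorphic. The form $dx/x$ has a simple pole at the centre of each disc. Let $k_v$ be the number of its zeros, with multiplicity; they all lie on $Z_v$. The degree of the canonical class and additivity of $\chi$ give
$$k_v=\operatorname{val}(v)-2+2\operatorname{genus}(P_v),\qquad \tfrac12\chi(\bar C)=\chi(\Gamma)-\sum_v\operatorname{genus}(P_v).\tag{3}$$

Now take a curve $\{f=0\}$ of $\Sigma$ through $p_1,\dots,p_r$. Let $C$ be the normalization of its part in $T$, and mark one preimage of each $p_i$. The map $x$ is proper, because the coefficients of the highest and lowest powers of $y$ in $f$ are monomials. The marked points lie on different levels, by genericity. So $\Gamma$ is a type, by (F2).

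**Lemma 4.** *For large $L$, this $\Gamma$ is the type of a simple curve through $\xi$, every $P_v$ is a sphere, and $d_e=L\ell_e+O(1)$.*

*Proof.* **Only finitely many types occur.** The function $x$ has $-\chi(C)\le2r-b$ critical points, so (3) bounds the size of $\Gamma$. The first coordinate of $u_h$ is bounded by $\deg x$.

The second coordinate is, up to sign, the winding number of $y$ along a circle on which $|x|=\rho$. For $|\omega|=1$, the points of this circle with $y/\bar y=\omega$ satisfy
$$f(x,y)=\bar f(\rho^2/x,\;y/\omega)=0.$$
For general $\omega$ these equations have no common factor, since $f$ has no non-monomial factor depending on $x$ alone. Bézout's theorem bounds the number of such points, and hence the winding number.

**Equation (1) holds approximately.** Put $N=|\Delta\cap\mathbb Z^2|$. At a zero of $f$, the two largest monomials differ in modulus by a factor at most $N$, and they contain different powers of $y$. For fixed $|x|$, this confines $\log|y|$ to at most $N^2$ intervals of length at most $2\log N$. So $\operatorname{Log}\Phi$ varies by $O(1)$ on each connected component of a level set.

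By (2), the mean of $\operatorname{Log}\Phi$ over the circle $|\zeta_h|=e^{-\sigma}$ is $\text{const}+\sigma u_h$. Choose $Y_v\in\operatorname{Log}\Phi(Z_v)$, with $Y_i=L\xi_i$ at the marked vertices. Then
$$Y_{v'}-Y_v=d_eu_h+O(1).\tag{4}$$

Consider the linear map
$$(X,\ell)\mapsto\bigl((X_{v'}-X_v-\ell_eu_h)_e,\ (X_i)_i\bigr).$$
The image of $\{\ell\ge0\}$ is a closed polyhedral cone. By (4), this cone comes within $O(1/L)$ of $(0,\xi)$. Only finitely many cones occur, so for large $L$ it contains $(0,\xi)$. Thus $\Gamma$ has a placement through $\xi$ with all $\ell_e\ge0$.

**No length is zero.** Contract the edges with $\ell_e=0$. This gives a tropical curve $\Gamma'$ through $\xi$, and by (3) and (F1),
$$\chi(\Gamma')\ge\chi(\Gamma)\ge\tfrac12\chi(\bar C)=b-r.$$
Lemma 1 forces equality. So the contracted edges form a forest, and every $P_v$ is a sphere.

By (3), $\operatorname{val}(v)-2=k_v$. This number is nonnegative, and it is positive at unmarked vertices. Contracting a tree adds up these numbers. In $\Gamma'$ they are $0$ at marked vertices and at most $1$ elsewhere, by Lemma 1. Two marked vertices cannot merge, since the $\xi_i$ are distinct. Hence nothing was contracted, and $\Gamma$ is simple.

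Finally, (4) and the invertibility of $B$ give $d_e=L\ell_e+O(1)$. ∎

## 5. Gluing

Fix a simple curve $\Gamma$. The first coordinate $a_h$ of $u_h$ is nonzero, because no edge of an amoeba is vertical.

### Models and lifts

For each vertex $v$, choose distinct points $z_h\in\mathbb C$, one for each $h$ leaving $v$. Put
$$\varphi_v(z)=(x_v(z),y_v(z))=\prod_h(z-z_h)^{-u_h}.$$
Balancing gives $\varphi_v(\infty)=(1,1)$. If $v$ is marked, $x_v$ has no critical point in $\mathbb P^1\setminus\{z_h\}$, and we mark $\infty$. If $v$ is trivalent, take $(z_1,z_2,z_3)=(a_2,-a_1,0)$. Then $\sum a_hz_h=0$, so the unique zero of $dx_v/x_v$ is $\infty$.

In both cases $\infty$ is the only special point, so the Reeb graph of $\varphi_v$ has one vertex. The complement of that level component in $\mathbb P^1$ consists of discs $|\zeta_h|<1$ centred at the $z_h$. Fix these coordinates once and for all. In them,
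$$\varphi_v=\kappa_h\,\zeta_h^{-u_h}\,(1,e^{\varepsilon_h(\zeta_h)}),\qquad \kappa_h\in T,\quad\varepsilon_h(0)=0.\tag{5}$$

Let $q\in(\mathbb C^*)^E$ with $|q|:=\max|q_e|<1$, and put $q_e=0$ for rays. Let $U_v(q)$ be $\mathbb P^1$ minus the discs $|\zeta_h|\le|q_e|$. Glue these pieces along the annuli $|q_e|<|\zeta_h|<1$, for $e\in E$, by
$$\zeta_h\zeta_{h'}=q_e.$$
Call the result $C_q$. A *lift* of $\Gamma$ is a choice of $q$ together with a holomorphic map $\Phi:C_q\to T$ of the form
$$\Phi=t_v\,\varphi_v\cdot(1,e^{g_v})\quad\text{on }U_v(q).\tag{6}$$
Here $t_v\in T$, with $t_i=p_i$ at the marked vertices. The function $g_v$ is holomorphic on $U_v(q)$ and at its punctures, and $g_v(\infty)=0$.

**Normal form.** *Every marked curve $(C,\Phi)$ of Lemma 4 is isomorphic to a lift of its Reeb graph, with $|q_e|=e^{-d_e}$. Distinct lifts are not isomorphic as marked maps.*

Indeed, there is a unique isomorphism $P_v\cong\mathbb P^1$ that sends the centres of the discs to the $z_h$ and the marked point, if any, to $\infty$. The functions $x$ and $x_v$ then have the same divisor, so they are proportional. Hence the coordinates $\zeta_h$ of §4 can be taken to be those of the model. On each bounded edge, $\zeta_h\zeta_{h'}$ is a constant $q_e$ of modulus $e^{-d_e}$. The quotient $y/y_v$ has winding number zero around every hole of $U_v$, so it has a logarithm. This gives (6).

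Conversely, cutting a lift as in §4 returns $\Gamma$ and the spheres $P_v$ with their three distinguished points. So it returns the coordinates $\zeta_h$, and therefore $q$ and $\Phi$.

### Counting lifts

By (5), the two expressions (6) agree on the annulus of $e$ if and only if
$$\gamma_e:=(\varepsilon_h+g_v)-(\varepsilon_{h'}+g_{v'})\quad\text{is constant there}\tag{7}$$
and
$$t_{v'}\,t_v^{-1}\,q_e^{u_h}=\kappa_h\kappa_{h'}^{-1}\,(1,e^{\gamma_e}).\tag{8}$$
Condition (7) is an inhomogeneous linear condition on the $g_v$, and it does not involve $t$ or $L$.

**Lemma 5.** *There is $\eta>0$ such that (7) has a unique solution $(g_v)$ whenever $|q|<\eta$. The constants $\gamma_e(q)$ extend holomorphically to the whole polydisc $|q|<\eta$ and vanish at $q=0$. As $q\to0$, $g_v\to0$ locally uniformly on $\mathbb P^1\setminus\{z_h\}$.*

*Proof.* Here $h$ runs over both orientations of the bounded edges. Write the negative part of the Laurent series of $g_v$ in $\zeta_h$ as $F_{h'}(q_e/\zeta_h)=F_{h'}(\zeta_{h'})$. The function $F_{h'}$ is holomorphic on the unit disc and vanishes at $0$.

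By Liouville's theorem these negative parts determine $g_v$. They can also be prescribed arbitrarily. To see this, put
$$K_vF(z)=\frac1{2\pi i}\sum_{h\text{ leaving }v}\ \oint_{|\zeta_h(s)|=1/2}F_{h'}\!\left(\frac{q_e}{\zeta_h(s)}\right)\frac{ds}{z-s}.$$
By Cauchy's formula, the required $g_v$ equals $K_vF$ outside the contours and $K_vF+F_{h'}(\zeta_{h'})$ inside the $h$-th contour.

Comparing Laurent coefficients, (7) is therefore equivalent to
$$F_h=\varepsilon_h+K_vF-K_vF(z_h)\quad\text{near }\zeta_h=0,\text{ for all }h.\tag{9}$$
In that case $\gamma_e=K_vF(z_h)-K_{v'}F(z_{h'})$.

Regard (9) as an equation $F=\varepsilon+\mathcal K_qF$ in the Banach space of tuples of bounded holomorphic functions on $|\zeta|<1/4$ that vanish at $0$. Any solution extends to the unit disc, as one sees by pushing the contours outwards.

The operator $\mathcal K_q$ evaluates $F$ only at points of modulus at most $2|q|$. So it depends holomorphically on $q$ in the polydisc $|q|<1/8$, and Schwarz's lemma gives $\|\mathcal K_q\|=O(|q|)$. For small $q$ the unique solution is
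$$F=\sum_{j\ge0}\mathcal K_q^j\varepsilon,$$
which is bounded and holomorphic in $q$. The formulas above now give $\gamma_e=O(|q|)$. They also give $g_v=O(|q|)$ on fixed small circles around the $z_h$, and hence outside these circles by the maximum principle. ∎

Let $\gamma(q)=((0,\gamma_e(q)))_{e\in E}$. Shrink $\eta$ so that $\|B^{-1}\gamma(q)\|\le1$ for $|q|<\eta$. Call a lift *small* if $|q|<\eta$.

**Proposition 6.** *For large $L$, the curve $\Gamma$ has exactly $\prod m_v$ small lifts. They satisfy*
$$\operatorname{Log}t_v=LX_v+O(1),\qquad\log|q_e|=-L\ell_e+O(1).\tag{10}$$

*Proof.* By Lemma 5, small lifts correspond to solutions $(t,q)$ of (8) with $|q|<\eta$. Move the factors $t_i=p_i$ to the right-hand side. The system becomes
$$M(t,q)=c\cdot\exp\gamma(q),$$
where $c\in T^E$ is independent of $(t,q)$.

By Lemma 2, the equation $M(\tau)=c$ has $\prod m_v$ solutions $\tau$. Taking logarithms of moduli and comparing with (1) shows that they satisfy (10).

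The solutions of the perturbed system correspond bijectively to pairs $(\tau,\theta)$ with $M(\tau)=c$ and $\|\theta\|\le1$ such that
$$\theta=B^{-1}\gamma(q),\qquad\text{where }(t,q)=\tau\cdot\exp\theta.$$
Fix $\tau$. Since all $\ell_e>0$, both $q$ and its derivative in $\theta$ are exponentially small in $L$ on the ball $\|\theta\|\le1$. So $\theta\mapsto B^{-1}\gamma(q)$ is a contraction of that ball, and it has exactly one fixed point. ∎

## 6. The lifts are nodal

**Proposition 7.** *For large $L$, every small lift is the normalization of the part in $T$ of a curve of $\Sigma$. The $p_i$ are smooth points of this curve.*

*Proof.* It suffices to treat a sequence of small lifts with $L\to\infty$, and we may pass to subsequences.

**Expansion along a long edge.** Consider a long edge that leaves a trivalent vertex $v$ by $h$. Let $u$ be its vector, $w$ its weight and $\ell$ its total length. The function $x$ has no critical point along it, so $\zeta=\zeta_h$ extends to a coordinate $|Q|<|\zeta|<1$ on the corresponding annulus of $C_q$.

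If the long edge is bounded, let $k$ be its initial edge as seen from the other endpoint. We take $Q=\zeta_h\zeta_k$, so that $\log|Q|=-L\ell+O(1)$. If it is unbounded, $Q=0$. Splitting a Laurent series gives
$$\Phi=c\,\zeta^{-u}(1,e^R),\qquad R=G(\zeta)+H(Q/\zeta),\qquad G(0)=H(0)=0.\tag{11}$$
By Lemma 5 and (10), $\operatorname{Log}c=LX_v+O(1)$ and $G\to\varepsilon_h$. In the bounded case also $H\to\varepsilon_k$. On a long edge that is a whole line, $\Phi$ is exactly a monomial map through $p_i$.

We have $\varepsilon_h'(0)\ne0$, and likewise $\varepsilon_k'(0)\ne0$. Indeed, write $u=(a,a')$. Then
$$d\varepsilon_h=\frac{dy_v}{y_v}-\frac{a'}{a}\,\frac{dx_v}{x_v}$$
is a form on $\mathbb P^1$ with exactly two poles, both simple, so it has no zeros.

**The image curve.** The ends of $\Gamma$ have weight $1$ and do not overlap. By (11), distinct punctures therefore give distinct branches at infinity, each parametrized injectively. Every component of $C_q$ has a puncture, so $\Phi$ is generically injective. Hence it normalizes a reduced algebraic curve.

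This curve has Newton polygon $\Delta$ by (F2). It has $\delta=n$ by (3) and (F1). So it suffices to find $n$ distinct points with at least two preimages. Each of them must then be a node, and there can be no other singularity in $\operatorname{Tor}(\Delta)$.

We find these points in three kinds of places. Each time we use Hurwitz's theorem: an isolated common zero of two holomorphic functions of two variables persists under small perturbations.

**(a) Trivalent vertices.** Here $t_v^{-1}\Phi\to\varphi_v$. Let $w_1,w_2,w_3$ be the weights of the vectors $u_1,u_2,u_3$ leaving $v$. Up to a Möbius transformation and a constant factor, $\varphi_v(z)=z^{-u_1}(1-z)^{-u_2}$. So $\varphi_v(z')=\varphi_v(z)$ means that
$$z'=\alpha z,\qquad1-z'=\beta(1-z),\qquad\alpha^{u_1}\beta^{u_2}=1.$$
The last equation defines a group of order $m_v$. A solution with $z'\ne z$ requires $\alpha\ne1$, $\beta\ne1$ and $\alpha\ne\beta$. Each such element gives exactly one solution, $z=(1-\beta)/(\alpha-\beta)$.

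The three excluded subgroups have orders $w_1,w_2,w_3$ and meet pairwise trivially. So there are $m_v-w_1-w_2-w_3+2$ ordered pairs $(z,z')$. Since $|z'|=|z|$ and $|1-z'|=|1-z|$, we have $z'=\bar z$, and no three points share an image. We obtain
$$\tfrac12(m_v-1)-\tfrac12\sum_{j=1}^3(w_j-1)$$
distinct points.

**(b) Bounded long edges.** Choose monomial coordinates $(x_1,y_1)$ on $T$ in which $\zeta^{-u}=(\zeta^w,1)$. Then (11) reads $c^{-1}\Phi=(\zeta^we^{jR},e^{j'R})$ for integers $j,j'$. Here $j'\ne0$, because $u$ is not vertical.

Fix $0<\sigma<\ell$, and put
$$\rho=e^{-L\sigma},\qquad\zeta=\rho s,\qquad\nu=\max(\rho,|Q|/\rho).$$
In the coordinates $\bigl(x_1/\rho^w,\ (y_1-1)/(j'\nu)\bigr)$, a subsequence of the maps $c^{-1}\Phi$ converges locally uniformly on $\mathbb C^*$ to
$$s\mapsto(s^w,\ \alpha s+\beta/s),\qquad \alpha=\varepsilon_h'(0)\lim\frac{\rho}{\nu},\quad\beta=\varepsilon_k'(0)\lim\frac{Q}{\rho\nu}.$$

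If $\sigma\ne\ell/2$, exactly one of $\alpha,\beta$ is nonzero, so the limit is an embedding. Then $\Phi$ is injective on any fixed compact set of values of $s$, for large $L$.

If $\sigma=\ell/2$, both are nonzero. Distinct $s,s'$ have the same image exactly when $s'=\omega s$ and $s^2=\beta/(\alpha\omega)$, with $\omega^w=1$ and $\omega\neq1$. This gives $w-1$ unordered pairs. Their images are distinct, because $\alpha s+\beta/s$ has degree two. So the midpoint contributes $w-1$ points.

**(c) Crossings.** Let edges with vectors $u,u'$ cross. By (11), after translating in $T$ and rescaling the parameters, the two branches converge to $s\mapsto c_1s^{-u}$ and $s'\mapsto c_2(s')^{-u'}$. These maps agree at $|u\wedge u'|$ pairs $(s,s')$.

The corresponding pairs for $\Phi$ have distinct images, because $\Phi$ is injective on each branch. For a bounded long edge this follows from (b), since a crossing is not a midpoint. For an unbounded one it follows from $w=1$. We obtain $|u\wedge u'|$ points, which is the area of the dual parallelogram.

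**The total.** Under $\operatorname{Log}$, each point found lies within $O(1)$ of $L$ times its vertex, midpoint or crossing. By Lemma 3 these locations differ from each other and from the $\xi_i$. So all the points are distinct, and none is a $p_i$.

The terms $w-1$ in (a) and (b) cancel, since unbounded edges have $w=1$. The triangles and parallelograms tile $\Delta$, and $|V|=b-2\chi(\Gamma)=2r-b$. By Pick's formula, the number of points is
$$\operatorname{Area}(\Delta)-\tfrac12|V|=\operatorname{Area}(\Delta)+\tfrac b2-r=|\Delta\cap\mathbb Z^2|-1-r=n.\qquad∎$$

## 7. Proof of the theorem

Let $L$ be large. By Proposition 7, the image of a small lift of a simple curve is a curve of $\Sigma$ through $p_1,\dots,p_r$. By Lemma 4 and the normal form, every such curve arises in this way.

Two small lifts with the same image are both its normalization. Their marked points correspond, because the $p_i$ are smooth points. By the normal form they are the same lift of the same simple curve.

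So the curves of $\Sigma$ through the $p_i$ are in bijection with the small lifts of simple curves. By Proposition 6 and Lemma 3, their number is
$$\sum_{\Gamma\text{ simple}}\ \prod_{v\in V}m_v=\sum_AW(A).$$
This proves (★) and the theorem. ∎

## References

- [CJM] R. Cavalieri, P. Johnson, H. Markwig, *Tropical Hurwitz numbers*, J. Algebraic Combin. 32 (2010).
- [CK] A. Cela, S. Koyama, *Genus one correspondence between tropical and algebraic curves*, arXiv:2607.06426.
- [GKN] S. Grushevsky, I. Krichever, C. Norton, *Real-normalized differentials: limits on stable curves*, arXiv:1703.07806.
- [GM] A. Gathmann, H. Markwig, *Kontsevich's formula and the WDVV equations in tropical geometry*, Adv. Math. 217 (2008).
- [GW] S. Giddings, S. Wolpert, *A triangulation of moduli space from light-cone string theory*, Comm. Math. Phys. 109 (1987).
- [HN] X. Hu, C. Norton, *General variational formulas for Abelian differentials*, arXiv:1706.05366.
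- [L] L. Lang, *Harmonic tropical morphisms and approximation*, arXiv:1501.07121.
- [M] G. Mikhalkin, *Enumerative tropical algebraic geometry in $\mathbb R^2$*, J. Amer. Math. Soc. 18 (2005), 313–377. Announced in C. R. Math. Acad. Sci. Paris 336 (2003).
- [MR] G. Mikhalkin, J. Rau, *Spines for amoebas of rational curves*, arXiv:1906.04500.
- [N] T. Nishinou, *Correspondence theorems for tropical curves I*, arXiv:0912.5090.
- [NS] T. Nishinou, B. Siebert, *Toric degenerations of toric varieties and tropical curves*, Duke Math. J. 135 (2006), 1–51.
- [Sh] E. Shustin, *Patchworking singular algebraic curves, non-Archimedean amoebas and enumerative geometry*, arXiv preprint, November 2002. See also *A tropical approach to enumerative geometry*, St. Petersburg Math. J. 17 (2006), 343–375.
- [T1] I. Tyomkin, *Tropical geometry and correspondence theorems via toric stacks*, Math. Ann. 353 (2012); arXiv:1001.1554.
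- [T2] I. Tyomkin, *Enumeration of rational curves with cross-ratio constraints*, Adv. Math. 305 (2017); arXiv:1509.07453.
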